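\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\newcommand{\eps}{\varepsilon}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dsep}{d_{\rm sep}}

\begin{document}

\title{Parameter-free guiding-center dynamics of vortex dipoles\\
from the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vortex dipoles in trapped Bose-Einstein condensates are commonly described by a
particle model with empirical coefficients. Existing rigorous derivations either
lose the interaction between the vortices or require a nearly uniform density.
We prove that vortices of the harmonically trapped two-dimensional
Gross-Pitaevskii equation follow an explicit Hamiltonian system with no
adjustable parameter. In the Thomas-Fermi limit the error is a power of the
healing length, over a number of orbits that grows without bound. The result
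establishes the epicyclic motion of dipoles about guiding centers at the level
of the field equation, and it accounts for the empirical precession and
interaction constants.
\end{abstract}

\maketitle

{\it Introduction.---} A quantized vortex in a trapped superfluid is driven both
by the density gradient and by the flow of the other vortices. The vortex dipole
is the simplest state in which the two effects compete, and it can be followed
in dilute-gas condensates~\cite{Neely,Freilich}. Middelkamp {\it et
al.}~\cite{Source} showed that the observed orbits are epicycles about rigidly
precessing guiding centers. Their model adds the precession of a single vortex
to the pair interaction of a uniform fluid, with the latter multiplied by an
empirical factor. The model has since been analyzed in detail~\cite{Torres} and
applied to co-rotating vortices, tripoles and anisotropic
traps~\cite{Navarro,Kouk,Goodman}.

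Its relation to the Gross-Pitaevskii (GP) equation is less well understood.
Asymptotic and hydrodynamic arguments describe how a density gradient distorts
the flow of a vortex~\cite{Rubinstein,Svidzinsky,Anglin,Sheehy}.
Ruban~\cite{Ruban} cast the hydrodynamic approximation in a noncanonical
Hamiltonian form built on a density-weighted Green function, and Groszek {\it et
al.}~\cite{Groszek} refined the particle model using fits to GP simulations. Two
rigorous results are closest to ours. Let $\eps$ be the ratio of the healing
length to the cloud radius, and let $\Lambda=\ln(1/\eps)$. Jerrard and
Smets~\cite{JSm} proved that trapped vortices precess \emph{independently}, with
an error of order $\ln\Lambda/\Lambda$, for at most of order $\ln\Lambda$
periods. The interaction is smaller than this error. Kurzke, Marzuola and
Spirn~\cite{KMS} retained the interaction, but only for a density that is
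uniform up to $O(1/\Lambda)$, which excludes a harmonically trapped cloud.

Here we derive the interacting dynamics in the harmonic trap itself, for any
number of vortices. The error is a power of $\eps$, so the law of motion is
correct to all orders in $1/\Lambda$, and it holds for of order $\Lambda$
periods. We then evaluate the Hamiltonian explicitly. This gives the precession
frequency, the size of the stationary dipole and its epicyclic frequency with no
fitting, and shows that the guiding-center picture is a property of the GP
equation.

{\it Experiment.---} We report no new measurements or simulations, and use
published data only for comparison. The $^{87}$Rb condensate of
Ref.~\cite{Source} has radial trap frequency $\omega_r=2\pi\times35.8$~Hz and
Thomas-Fermi radius $R_\perp\approx17~\mu$m, which corresponds to
$1/\eps\approx89$. The stationary dipole has size $0.432(17)R_\perp$. The
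measured epicyclic frequency is $1.66(5)$ times the central precession frequency
used in that work. That cloud is oblate but three-dimensional, whereas our
results concern the two-dimensional (2D) equation.

{\it Theory.---} We measure lengths in units of $R_\perp$ and time in units of
$mR_\perp^2/\hbar$. With chemical potential $\mu$, the 2D GP equation reads
\begin{equation}\label{gp}
2i\partial_tu=-\nabla^2u+\eps^{-2}(|u|^2-\rho)u,\qquad
\rho=1-|x|^2,\qquad \eps=\frac{\hbar\omega_r}{2\mu}.
\end{equation}
Consider $n$ vortices with charges $S_k=\pm1$ at positions $a_k$, and write
$\rho_k=\rho(a_k)$ and $x^\perp=(-x_2,x_1)$. In these units the model of
Ref.~\cite{Source} is
\begin{equation}\label{old}
\dot a_k=S_k\Omega_0\frac{a_k^\perp}{\rho_k}
+\frac b2\sum_{j\ne k}S_j\frac{(a_k-a_j)^\perp}{|a_k-a_j|^2},
\end{equation}
where $\Omega_0$ is the central precession frequency, and $b=1.35$ replaces the
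uniform-fluid value $b=2$.

The law that we prove involves the Green function of the unit disk defined by
\begin{equation}\label{green}
-\nabla_x\cdot\big(\rho^{-1}\nabla_xG(x,y)\big)=2\pi\delta(x-y),
\qquad G=0\ \text{ on }|x|=1,
\end{equation}
and its regular part $h(y)=\lim_{x\to y}[G(x,y)+\rho(y)\ln|x-y|]$. It has the
form proposed in Ref.~\cite{Ruban}:
\begin{gather}
S_k\rho_k\,\dot a_k=-\nabla_{a_k}^\perp H,\label{ode}\\
H=\frac12\sum_k\Big[\rho_k\big(\Lambda+\gamma+\tfrac12\ln\rho_k\big)+h(a_k)\Big]
+\sum_{j<k}S_jS_kG(a_j,a_k).\label{ham}
\end{gather}
Here $\gamma\approx\ln1.464$ is the usual core-energy constant of a vortex in a
uniform condensate~\cite{Pethick,BBH}.

To state the result, we write $u=\eta v$, where $\eta>0$ is the ground state of
Eq.~(\ref{gp}), and put $w=\eta^2$. The conserved energy above the ground state
is~\cite{LM,JSm}
\begin{equation}\label{energy}
E=\int e(v)\,dx,\qquad
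e(v)=\frac w2|\nabla v|^2+\frac{w^2}{4\eps^2}(1-|v|^2)^2 .
\end{equation}
The vortices are located by the vorticity $J=\frac12\curl\jj$, where
$\jj={\rm Im}(\bar v\nabla v)$. We compare it with
$J_a=\pi\sum_kS_k\delta_{a_k}$ in the norm
$\|J\|_K=\sup\int\varphi J$, the supremum being over all $\varphi$ that vanish
outside $K$ and satisfy $|\nabla\varphi|\le1$. For nearby point configurations,
$\|J_\xi-J_a\|_K=\pi\sum_k|\xi_k-a_k|$.

Fix $M\ge2$, and let $K_0$ be the disk $|x|<1-1/(2M)$. We call a configuration
\emph{admissible at scale} $d$, where $\Lambda^{-1/2}\le d\le1$, if
\begin{equation}\label{adm}
|a_k|\le\min(Md,\,1-1/M),\qquad |a_j-a_k|\ge d/M\quad(j\ne k).
\end{equation}
The case $d=1$ describes vortices spread over the cloud. At $d=\Lambda^{-1/2}$
precession and interaction are equally strong, as they are in a stationary
dipole.

\medskip\noindent{\bf Theorem.} {\it Fix $n$, $M$ and $0<\beta<1/20$. There are
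$T>0$ and $\eps_0>0$ with the following property for all $\eps<\eps_0$ and
$d\in[\Lambda^{-1/2},1]$. Let $a(t)$ solve Eq.~(\ref{ode}) and be admissible at
scale $d$ for $0\le t\le T'$, where $T'\le T$. Let $u=\eta v$ be a finite-energy
solution of Eq.~(\ref{gp}), and set $D(t)=\|J(t)-J_{a(t)}\|_{K_0}$. If
\begin{equation}\label{prep}
D(0)\le\eps^\beta,\qquad E\le2\pi H(a(0))+\eps^\beta,
\end{equation}
then $D(t)\le\eps^{\beta/2}$ for $0\le t\le T'$. Initial data satisfying
Eq.~(\ref{prep}) exist for every admissible $a(0)$.}\medskip

Condition (\ref{prep}) says that the initial state carries almost no sound.
Orbital periods are of order $1/\Lambda$, so the time $T$ contains of order
$\Lambda$ of them.

The proof is given in the Appendix. Its main point is the following. The force
on a vortex is found by testing the stress tensor against a displacement field
$X$ with $\nabla\cdot(\rho X)=0$. In a nonuniform cloud this involves the stress
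inside the core, which is the main difficulty in Ref.~\cite{JSm}. We choose $X$
to be free of shear at the vortex. The core then contributes only through its
total energy, and energy conservation determines that to high accuracy.

It remains to find $G$. For the angular harmonic $l$, the substitution
$r^lg(r^2)$ turns the homogeneous form of Eq.~(\ref{green}) into the
hypergeometric equation $s(1-s)g''+(l+1-ls)g'+\frac l2g=0$, with parameters
$\alpha_\pm=\frac12(l-1\pm\sqrt{l^2+1})$. For $l\ge1$, the radial solution
regular at the center and the one vanishing at the edge are
\begin{align}
g_l^<&=r^l\,{}_2F_1(\alpha_+,\alpha_-;l+1;r^2),\nonumber\\
g_l^>&=\frac{\Gamma(\alpha_++2)\Gamma(\alpha_-+2)}{2\,(l-1)!}\,r^l(1-r^2)^2\,
{}_2F_1(\alpha_++2,\alpha_-+2;3;1-r^2).
\end{align}
They behave as $r^{\pm l}$ for $r\to0$, which fixes their Wronskian. The $l=0$
equation integrates directly. Hence
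\begin{equation}\label{series}
G=-\ln r_>-\frac{1-r_>^2}2+\sum_{l\ge1}g_l^<(r_<)\,g_l^>(r_>)\frac{\cos l\theta}l,
\end{equation}
where $r_<$ and $r_>$ are the smaller and larger of $|x|,|y|$, and $\theta$ is
the angle between $x$ and $y$.

{\it Analysis.---} We first expand $H$ about the trap center. The function
$G/\sqrt{\rho(x)\rho(y)}$ is a Green function of $-\nabla^2+V$, with
$V=(2+|x|^2)/\rho^2$. The classical form of such fundamental
solutions~\cite{Garabedian} gives
\begin{equation}\label{local}
G=-P\ln|x-y|+R,\qquad
P=\sqrt{\rho(x)\rho(y)}\,\big[1+\tfrac14V(y)|x-y|^2+O(|x-y|^3)\big],
\end{equation}
with $P$ and $R$ smooth and symmetric, so that $h(y)=R(y,y)$. Up to quartic
terms $P=1-x\cdot y$, and by symmetry $R$ is a combination of $1$,
$|x|^2+|y|^2$ and $x\cdot y$. The $l=0$ term of Eq.~(\ref{series}) fixes the
first two coefficients, and the $l=1$ term fixes the third. Indeed, formula
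15.3.12 of Ref.~\cite{AS} gives $g_1^>=1/r+r\ln r-\kappa r+O(r^3\ln r)$, with
\begin{equation}
\kappa=\frac12+\Psi(1)-\frac{\Psi(1+2^{-1/2})+\Psi(1-2^{-1/2})}2
=\frac12+\sum_{k\ge1}\frac1{k(2k^2-1)}\approx1.611,
\end{equation}
where $\Psi$ is the digamma function. Therefore
\begin{equation}\label{Gexp}
G=-(1-x\cdot y)\ln|x-y|-\tfrac12+\tfrac12(|x|^2+|y|^2)-\kappa\,x\cdot y+\dots,
\end{equation}
where the dots stand for quartic terms in $P$ and $R$.

For a single vortex, $h=-\frac12+(1-\kappa)|a|^2+\dots$, and so
$H={\rm const}-\frac12\Omega_0|a|^2+\dots$ with
\begin{equation}\label{Om}
\Omega_0=\Lambda+\gamma+\kappa-\tfrac12=\ln\frac{A\mu}{\hbar\omega_r},\qquad
A=2\exp(\gamma+\kappa-\tfrac12)\approx8.90 .
\end{equation}
The constant inferred from numerical solutions of the GP equation is
$A\approx8.88$, often written as $2\sqrt2\pi$~\cite{MiddelkampB,Kouk}.

For a dipole with $S_1=-S_2=1$ we obtain, up to a constant,
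\begin{equation}\label{Hdip}
H=-\tfrac12(\Omega_0+1)(|a_1|^2+|a_2|^2)+\kappa\,a_1\cdot a_2
+(1-a_1\cdot a_2)\ln|a_1-a_2|+\dots
\end{equation}
The omitted quartic terms do not contain $\Lambda$. Symmetric configurations
$a_{1,2}=(\pm x,y)$ form an invariant set, on which
\[
H=-(\Omega_0+1)(x^2+y^2)+\kappa(y^2-x^2)+(1+x^2-y^2)\ln2x+\dots
\]
The condition $\partial_xH=0$ at $y=0$ gives the equilibrium separation
$\dsep=2x$:
\begin{equation}\label{dsep}
\frac2{\dsep^2}=\Omega_0+\lambda+\frac12+O\Big(\frac{\ln\Lambda}\Lambda\Big),
\qquad\lambda=\kappa-\ln\dsep .
\end{equation}
The GP simulations of Ref.~\cite{Groszek}, whose harmonic trap has
$1/\eps=128$, place the stationary vortices at $x\approx0.24$. The two particle
models tested there give $0.260$ and $0.269$, while Eq.~(\ref{dsep}) gives
$0.233$.

Equation (\ref{old}) predicts $\dsep^2=4b/(4\Omega_0+b)$. It reproduces
Eq.~(\ref{dsep}) if
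\begin{equation}\label{beff}
b=\frac{2\Omega_0}{\Omega_0+\lambda}.
\end{equation}
For $\mu/\hbar\omega_r=10$, $15$ and $45$ this equals $1.33$, $1.36$ and $1.44$.
The empirical $b=1.35$ is thus a typical value of a slowly varying function,
which approaches $2$ only logarithmically.

At the equilibrium, $\partial_x^2H=-4(\Omega_0+\lambda)$ and
$\partial_y^2H=-2(\Omega_0+1-\lambda)$, with the same error as in
Eq.~(\ref{dsep}). The epicyclic frequency satisfies
$\omega^2=\partial_x^2H\,\partial_y^2H/(4\rho_1^2)$, so
\begin{equation}\label{freq}
\omega=\frac{\sqrt{2(\Omega_0+\lambda)(\Omega_0+1-\lambda)}}{1-\dsep^2/4}
+O\Big(\frac{\ln\Lambda}\Lambda\Big)=\sqrt2\,(\Omega_0+1)+o(1).
\end{equation}
Equation (\ref{old}) gives instead
$\sqrt2\,\Omega_0(1+b/4\Omega_0)^{3/2}$~\cite{Source}. The correct separation
requires $b\to2$, and this frequency is then $\sqrt2(\Omega_0+\frac34)+o(1)$.
No choice of $b$ therefore reproduces both quantities. The discrepancy amounts
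to a phase lag at time $T$ that does not vanish as $\eps\to0$. At $1/\eps=89$,
Eqs.~(\ref{dsep}) and (\ref{freq}) give $\dsep\approx0.48$ and
$\omega\approx1.56\,\Omega_0$. These 2D values differ from the measurements
above by about 10\% and 6\%.

We turn finally to \emph{asymmetric} dipoles and oscillations of finite
amplitude. Put $a_k=y_k/\sqrt\Lambda$, and let the initial $(y_1,y_2)$ range over
any fixed compact set on which $y_1\ne y_2$. Since $H$ is rotationally
invariant, Eq.~(\ref{ode}) conserves
\[
\ell=\tfrac12\Lambda(\rho_2^2-\rho_1^2)=|y_1|^2-|y_2|^2+O(1/\Lambda).
\]
Up to a rotation, a configuration is specified by $\ell$, $r=|y_1-y_2|$ and
$p_r=(y_1+y_2)^\perp\cdot(y_1-y_2)/r$. By Eq.~(\ref{Hdip}), the full Hamiltonian
satisfies
\begin{equation}\label{red}
-2H={\rm const}+\frac{p_r^2}2+\frac{\ell^2}{2r^2}+\frac{r^2}2-2\ln r
+O\Big(\frac{\ln\Lambda}\Lambda\Big),
\end{equation}
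where the error is measured in $C^2$ on compact sets. The explicit part has
compact sublevel sets in the half plane $r>0$, and its Hessian in $(r,p_r)$ is at
least the identity. For small $\eps$ and fixed $\ell$, the function $-2H$ is
therefore strictly convex on a rectangle whose interior contains the relevant
sublevel set. It has a single critical point there, surrounded by closed level
curves.

The critical point is a rigidly rotating dipole, and reflection symmetry forces
$p_r=0$, so its vortices are collinear with the trap center. These are the
guiding centers. Every other orbit traverses a closed level curve, after which
the configuration recurs up to a fixed rotation. It is thus periodic in a
uniformly rotating frame, as was found for Eq.~(\ref{old}) in
Refs.~\cite{Source,Torres}. All these orbits remain admissible at scale
$\Lambda^{-1/2}$ for a suitable $M$. By the Theorem, the vortices of every GP
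solution obeying Eq.~(\ref{prep}) follow them to within $\eps^{\beta/2}$, through
of order $\Lambda$ epicycles.

{\it Conclusions \& Outlook.---} We have proved that vortices in a harmonically
trapped 2D condensate obey Eq.~(\ref{ode}) up to an error that is a power of the
healing length. The epicyclic motion of dipoles follows, and
Eqs.~(\ref{Om}) and (\ref{beff}) account for the two empirical constants of the
particle model.

The Theorem is asymptotic. We have not estimated $\eps_0$ or optimized $\beta$,
so the numbers quoted at finite $\eps$ are evaluations of asymptotic formulas and
carry no proven error bars. Very close encounters, vortices at the edge of the
cloud and thermal damping are not covered. A precise comparison with the
experiment would also require a treatment of vortex lines in three dimensions.

\section*{Appendix: Proof of the Theorem}

We follow the strategy of controlling the vortex velocity by the excess
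energy~\cite{CJ}, with the time averaging of Ref.~\cite{JSp2}. Shear-free test
fields are familiar from the static theory~\cite{BBH}. What is added here is
their use across a moving core on a density gradient, and the treatment of the
edge, where $\rho$ vanishes.

Constants $C$ depend only on $n$ and $M$. Set $\sigma=\eps^{1/20}$ and
$r_0=d/(4M)$. A quantity bounded by $\Lambda^C\sigma$ is called
\emph{negligible}, and $\simeq$ denotes equality up to such a quantity. With
$f=|v|$ and $U=\jj/f$ (and $U=0$ where $f=0$), we have almost everywhere
\[
{\rm Re}(\nabla\bar v\otimes\nabla v)=\nabla f\otimes\nabla f+U\otimes U,
\qquad J=\nabla f\times U .
\]
Near admissible configurations, Eq.~(\ref{local}) and $d^{-2}\le\Lambda$ give
\begin{equation}\label{Hb}
|\nabla H|\le C\Lambda d,\qquad|\nabla\nabla H|\le C\Lambda .
\end{equation}
Since $E\le C\Lambda$, we also have
\begin{equation}\label{pot}
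\|w(f^2-1)\|_{L^2}\le C\eps\sqrt\Lambda .
\end{equation}

{\it Known estimates.---} By Proposition 2.1 of Ref.~\cite{IM}, the ground state
satisfies $\eta\le C\eps^{1/3}\exp(\rho/4\eps^{2/3})$ for $|x|\ge1$, and
$0\le\sqrt\rho-\eta\le C\eps^{1/3}\sqrt\rho$ for $|x|\le1-\eps^{1/3}$. Moreover,
$\eta-\sqrt\rho=O(\eps^2)$ in $C^1$ on compact subsets of the unit disk. In the
remaining strip the maximum principle gives $w\le C\eps^{1/3}$. Thus
\begin{equation}\label{gs}
|w-\rho|\le C\eps^{1/3}\rho\ \text{ for }\rho\ge\sigma,\qquad
\int_{\rho<2\sigma}w\le C\sigma^2,
\end{equation}
where the integral includes the exterior of the disk.

We use three results of Jerrard and Spirn~\cite{JSp1}, namely Theorem 1.3 with
Lemma 6.8, Theorem $1.2'$ and Theorem 1.1, the last two in weakened form. Let
$e_s=\frac12|\nabla v|^2+(1-|v|^2)^2/4s^2$. Let $B=B_r(a)$ be a disk with $r/s$
large, and suppose that $\Delta=\|J-\pi S\delta_a\|_B<r/4$, where $S=\pm1$.
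\begin{itemize}
\item[(i)] $\int_Be_s\ge\pi[\ln(r/s)+\gamma]-C(s/r)\sqrt{\ln(r/s)}-C\Delta/r$.
\item[(ii)] If $\int_Be_s\le\pi\ln(r/s)+L$ with $L\ge0$, then
$\|J-\pi S\delta_\xi\|_B\le Cs\exp(L)\ln(r/s)$ for some $\xi\in B$.
\item[(iii)] For any $v$ and any open subset $O$ of the unit disk,
$\|J\|_O\le Cs\exp(\int_Oe_s)$.
\end{itemize}

{\it The Green function at the edge.---} The function $G$ is the increasing limit
of the Dirichlet Green functions of smaller disks. The limit is finite because
$V>0$. Since $-\nabla\cdot(\rho^{-1}\nabla\rho^2)=8$, a multiple of $\rho^2$ is a
barrier away from the pole. Combining it with interior gradient estimates, we
find for $y\in K_0$ and $x$ in the \emph{rim} $1-1/(4M)\le|x|<1$ that
\begin{equation}\label{rim}
|G|+|\nabla_yG|\le C\rho(x)^2,\qquad
|\nabla_xG|+|\nabla_x\nabla_yG|\le C\rho(x).
\end{equation}

{\it Evolution identities.---} The equation for $v$ is
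$2iw\,\partial_tv=-\nabla\cdot(w\nabla v)+\eps^{-2}w^2(f^2-1)v$. It implies
\begin{equation}\label{cont}
\partial_t[w(f^2-1)]+\nabla\cdot(w\jj)=0 .
\end{equation}
For smooth, compactly supported $\varphi$, put $X=\nabla^\perp\varphi/w$. Then
$\frac d{dt}\int\varphi J=-\int w\,{\rm Im}(\partial_t\bar v\,X\cdot\nabla v)$.
We insert the equation for $v$ and integrate by parts, using $\nabla\cdot(wX)=0$
and $\nabla\cdot(w^2X)=-w^2\nabla\cdot X$. This gives
\begin{equation}\label{jac}
\frac d{dt}\int\varphi J=-\frac12\mathcal F_X,\qquad
\mathcal F_X=\int w\,Q:{\rm Re}(\nabla\bar v\otimes\nabla v)+(\nabla\cdot X)\,e(v),
\end{equation}
where the shear $Q$ is the traceless symmetric part of $\nabla X$. Both
identities extend to finite-energy solutions by approximation, as in
Ref.~\cite{JSm}.

{\it Step 1: Locating the vortices.---} Let $K=\{\rho>\rho_*/2\}\supset K_0$,
where the small constant $\rho_*=\rho_*(n,M)$ is chosen in Step 2. We claim that
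if $D(t)\le\eps^{\beta/2}$, there are points $\xi_k(t)$ with
\begin{equation}\label{loc}
\|J-J_\xi\|_K\le\Lambda^C\eps,\qquad|\xi-a|\le CD+\Lambda^C\eps .
\end{equation}
Take $s=\eps/\sqrt{\inf_Kw}$, so that $e(v)\ge we_s$ on $K$. By (i), the disk
$B_{1/\Lambda}(a_k)$ carries energy at least $\pi\rho(a_k)\Lambda-C\ln\Lambda$.
Conservation of $E$ and $H$ gives $E\le\pi\Lambda\sum_k\rho(a_k)+C\ln\Lambda$.
Hence each of these disks carries at most $\pi\rho(a_k)\Lambda+C\ln\Lambda$, and
their complement carries at most $C\ln\Lambda$.

It follows that $\int e_s\le\pi\ln(r_0/s)+C\ln\Lambda$ on $B_{r_0}(a_k)$, and
that $\int e_s\le C\ln\Lambda$ on the part of $K$ outside the disks
$B_{r_0/2}(a_k)$. Estimate (ii) provides $\xi_k$, and testing with
$(r_0-|x-a_k|)_+$ gives the second bound in Eq.~(\ref{loc}). The first follows on
combining (ii) and (iii) by a partition of unity with gradients $O(1/d)$.

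{\it Step 2: Distribution of the energy.---} In this step and the next, $\xi$ is
any configuration within $C\eps^{\beta/2}$ of an admissible one such that
\begin{equation}\label{weak}
\|J-J_\xi\|_K\le\Lambda^C\eps^{1/2},
\end{equation}
and now $\rho_k=\rho(\xi_k)$. Define
\[
\psi=\sum_kS_kG(\cdot,\xi_k),\qquad\jj_*=-\nabla^\perp\psi/\rho ,
\]
so that $\curl\jj_*=2J_\xi$ and $\nabla\cdot(\rho\jj_*)=0$. By Eq.~(\ref{rim}),
$\jj_*$ is bounded in the rim. We call the disks $B_\sigma(\xi_k)$ the cores, and
let $\mathcal A$ be the set $\{\rho>\sigma\}$ with the cores removed. Put
\begin{gather*}
\mathcal E=E-2\pi H(\xi),\qquad
c_k=\int_{B_\sigma(\xi_k)}e(v)-\pi\rho_k\Big[\ln\frac{\sigma\sqrt{\rho_k}}\eps+\gamma\Big],\\
Y=\int_{\mathcal A}\frac\rho2\big(|\nabla f|^2+|U-\jj_*|^2\big)
+\frac{w^2}{4\eps^2}(1-f^2)^2 .
\end{gather*}
We claim that
\begin{equation}\label{coer}
Y+\sum_k|c_k|\le2\mathcal E+\Lambda^C\sigma .
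\end{equation}

We first need an estimate that reaches the edge of the cloud, where additional
vortices cost little energy and cannot be excluded. Let $\chi$ be a cutoff equal
to $1$ for $\rho\ge2\sigma$ and to $0$ for $\rho\le\sigma$, with
$|\nabla\chi|\le C/\sigma$. Suppose that $|\nabla p|\le\Lambda^C\sigma^{-4}$ in the
unit disk, and that $|p|\le C_1\rho^2$ and $|\nabla p|\le C_1\rho$ in the rim.
Then
\begin{equation}\label{test}
\Big|\int\nabla^\perp(\chi p)\cdot(\jj-\jj_*)\Big|
=2\Big|\int\chi p\,(J-J_\xi)\Big|\le2C_1\rho_*Y+\Lambda^C\sigma .
\end{equation}
To see this, use a fixed cutoff to split $\chi p=p_1+p_2$, with $p_1$ supported
in $K$ and $p_2$ in $\{\rho<\rho_*\}$. The latter set lies in the rim for small
$\rho_*$. The contribution of $p_1$ is negligible by Eq.~(\ref{weak}). On the
support of $p_2$,
\[
J=\nabla f\times(U-\jj_*)+\curl[(f-1)\jj_*].
\]
The first term contributes at most $C_1\rho_*Y$ to $\int p_2J$, because
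$|p_2|\le C_1\rho_*\rho$. The second is negligible after an integration by parts,
by Eq.~(\ref{pot}). This proves Eq.~(\ref{test}). We now fix $\rho_*$ so that
$2C_1\rho_*\le\frac12$ for the constant $C_1$ that Eq.~(\ref{rim}) gives for
$\psi$.

Equations (\ref{pot}) and (\ref{gs}) also show that
$\int_{\rho>\sigma}\rho\,|U-\jj|\le\Lambda^C\eps\sigma^{-1/2}$. We may therefore
exchange $U$ and $\jj$ when integrating against any field bounded by
$\Lambda^C\rho/\sigma$.

By Eq.~(\ref{gs}),
\[
\int_{\mathcal A}e(v)\simeq\frac12\int_{\mathcal A}\rho|\jj_*|^2+Y
-\int_{\mathcal A}\nabla^\perp\psi\cdot(U-\jj_*).
\]
Green's formula, with Eqs.~(\ref{local}) and (\ref{rim}), gives
\begin{equation}\label{outer}
\frac12\int_{\mathcal A}\rho|\jj_*|^2\simeq
\pi\sum_k\big[h(\xi_k)-\rho_k\ln\sigma\big]+2\pi\sum_{j<k}S_jS_kG(\xi_j,\xi_k).
\end{equation}
In particular $Y\le C\Lambda$. On the annulus $\sigma<|x-\xi_k|<2\sigma$, the
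function $\psi$ differs from a radial one by a function with gradient at most
$\Lambda^C$. We can thus modify $\psi$ inside the disks $B_{2\sigma}(\xi_k)$ to
obtain a Lipschitz function $p$ that is constant on each core, with
$\rho^{-1/2}\nabla(\psi-\chi p)$ negligible in $L^2(\mathcal A)$. In the cross term
we replace $\psi$ by $\chi p$ and $U$ by $\jj$, and extend the integral over the
cores, where $\nabla p=0$. Equation (\ref{test}) then bounds it by
$Y/2+\Lambda^C\sigma$.

Adding the core energies, we obtain
$\mathcal E\ge Y/2+\sum_kc_k-\Lambda^C\sigma$. On the $k$th core,
$e(v)\ge(1-C\sigma)\rho_ke_s$ with $s=\eps/\sqrt{\rho_k}$. Hence (i) and
Eq.~(\ref{weak}) give $c_k\ge-\Lambda^C\sigma$, and Eq.~(\ref{coer}) follows.

{\it Step 3: The force.---} Fix $k$ and a unit vector $\nu$. Let $\varphi$ be a
quadratic polynomial vanishing at $\xi_k$, multiplied by a cutoff that is
supported in $B_{r_0}(\xi_k)$ and equals $1$ on $B_{r_0/2}(\xi_k)$. We choose the
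polynomial so that $X=\nabla^\perp\varphi/\rho$ satisfies
\begin{equation}\label{X}
X(\xi_k)=\nu,\qquad Q(\xi_k)=0 .
\end{equation}
This is possible with bounded coefficients, because the two shear components of
$\nabla^\perp\varphi$ are proportional to $\partial_1\partial_2\varphi$ and
$(\partial_1^2-\partial_2^2)\varphi$. The $l$th derivatives of $X$ are
$O(d^{-l})$, and $\rho_k\nabla\cdot X(\xi_k)=-\nu\cdot\nabla\rho(\xi_k)$. Using
$\rho$ instead of $w$ in $X$ changes $\mathcal F_X$ negligibly, by the $C^1$
estimate for $\eta$. We claim that
\begin{equation}\label{force}
\mathcal F_X\simeq-2\pi\,\nu\cdot\nabla_{\xi_k}H+\int w\nabla q\cdot\jj
+O(\mathcal E_+/d),
\end{equation}
where $\mathcal E_+=\max(\mathcal E,0)$. The function $q$ does not depend on $v$,
vanishes for $|x|>2$, and satisfies $|q|+|\nabla q|\le\Lambda^C\sigma^{-4}$.

On the core, $Q$ and the variation of $\nabla\cdot X$ are negligible. The core
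therefore contributes
\begin{equation}\label{core}
-\pi\,\nu\cdot\nabla\rho(\xi_k)\Big[\ln\frac{\sigma\sqrt{\rho_k}}\eps+\gamma\Big]+O(|c_k|).
\end{equation}
On $\mathcal A$ we expand $U$ about $\jj_*$. Up to negligible terms, this region
contributes
\begin{equation}\label{split}
I+\int_{\mathcal A}Z\cdot(U-\jj_*)+O(Y/d),\qquad
I=\int_{\mathcal A}\rho\,\nabla X:\jj_*\otimes\jj_*,\qquad
Z=\rho(\nabla X+\nabla X^{T})\jj_* .
\end{equation}

On $\mathcal A$, the field $\jj_*$ is curl free, and $\rho\jj_*$ and $\rho X$ are
divergence free. The integrand of $I$ is therefore the divergence of
$\rho(\jj_*\cdot X)\jj_*-\frac12\rho|\jj_*|^2X$. With $\hat n$ the outward normal
of the core,
\[
I=\oint\rho\,\big[\tfrac12|\jj_*|^2X\cdot\hat n-(\jj_*\cdot\hat n)(\jj_*\cdot X)\big].
\]
By Eq.~(\ref{local}), on this circle
$\jj_*\simeq S_k\sqrt{\rho_k/\rho}\;\hat n^\perp/\sigma+W$, where the constant
vector $W$ is given by
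\[
S_k\rho_kW^\perp=\tfrac12\nabla h(\xi_k)+\sum_{j\ne k}S_jS_k\nabla_xG(\xi_k,\xi_j)
-\tfrac12\ln\sigma\,\nabla\rho(\xi_k).
\]
The square of the singular part contributes
$\frac12\rho_k\sigma^{-2}\oint X\cdot\hat n\simeq\frac\pi2\rho_k\nabla\cdot X(\xi_k)$.
Each of the two terms linear in $W$ contributes $-\pi S_k\rho_kW^\perp\cdot\nu$,
and the rest is negligible. Thus
\[
I\simeq-\tfrac\pi2\,\nu\cdot\nabla\rho(\xi_k)-2\pi S_k\rho_kW^\perp\cdot\nu .
\]
When we add the main term of Eq.~(\ref{core}), $\ln\sigma$ cancels, and the sum is
exactly $-2\pi\nu\cdot\nabla_{\xi_k}H$.

It remains to treat the linear term in Eq.~(\ref{split}). The field $Z$ is
supported in $B_{r_0}(\xi_k)$ and satisfies $|Z|\le C/(d|x-\xi_k|)$. Let
$\tilde Z$ be $Z$ cut off smoothly across $\sigma<|x-\xi_k|<\sigma+\sigma^3$, so
that it vanishes on the core. Then $Z-\tilde Z$ is negligible in
$L^2(\mathcal A)$, while $\|\tilde Z\|_{L^1}\le C$ and
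$|\nabla\tilde Z|\le\Lambda^C\sigma^{-4}$. The linear term thus equals
$\int\tilde Z\cdot(\jj-\jj_*)$ up to a negligible error. Define
\[
p(x)=\frac1{2\pi}\int\nabla_y^\perp G(x,y)\cdot\frac{\tilde Z(y)}{\rho(y)}\,dy
=-\frac1{2\pi}\int G(x,y)\curl\frac{\tilde Z}\rho(y)\,dy .
\]
The second form gives $|\nabla p|\le\Lambda^C\sigma^{-4}$. The first, with
Eq.~(\ref{rim}), gives the rim bounds required in Eq.~(\ref{test}), with
$C_1\le C$.

By Eq.~(\ref{green}), $(\tilde Z-\nabla^\perp p)/\rho$ is curl free, so it equals
$\nabla q$ for some $q$. This gradient is bounded by $C$ in the rim. After
subtracting a constant, we extend $q$ to the plane so that it vanishes for
$|x|>2$, with $|\nabla q|\le C$ outside the disk. Then
\[
\tilde Z=\nabla^\perp(\chi p)+w\nabla q+Z',
\]
where, by Eq.~(\ref{gs}), $|Z'|\le\Lambda^C\eps^{1/3}\sigma^{-4}w$ for
$\rho\ge2\sigma$. Elsewhere $|Z'|\le Cw$, and $Z'=0$ for $|x|>2$. On any set,
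$\int w|\jj|\le(2E\int wf^2)^{1/2}$. Hence $\int Z'\cdot\jj$ is negligible by
Eqs.~(\ref{pot}) and (\ref{gs}). Moreover $\int\rho\nabla q\cdot\jj_*=0$ over the
disk, since $\psi$ vanishes on its boundary, so
$\int\tilde Z\cdot\jj_*\simeq\int\nabla^\perp(\chi p)\cdot\jj_*$. Equation
(\ref{test}) now gives
\[
\int\tilde Z\cdot(\jj-\jj_*)\simeq\int w\nabla q\cdot\jj+O(Y).
\]
Together with Eq.~(\ref{coer}), this proves Eq.~(\ref{force}).

{\it Step 4: Time evolution.---} The function $D$ is continuous. Let
$[0,t_*]\subset[0,T']$ be the largest interval on which $D\le\eps^{\beta/2}$, and
put $\tau=\eps^{1/2}$. Take $t_0\le t\le t_0+\tau$ in this interval. We apply
Eq.~(\ref{jac}) with $\varphi$ linear near $\xi_k(t_0)$ and supported in
$B_{r_0}(\xi_k(t_0))$. The crude bound $|\mathcal F_X|\le\Lambda^C$ and
Eq.~(\ref{loc}) give
\begin{equation}\label{drift}
|\xi(t)-\xi(t_0)|\le\Lambda^C\tau .
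\end{equation}
Thus Eq.~(\ref{weak}) holds throughout the time step with the \emph{fixed}
configuration $\xi=\xi(t_0)$. Equation (\ref{force}) then holds with fixed $X$,
$q$ and $\mathcal E$. By Eqs.~(\ref{cont}) and (\ref{pot}), the time average of
$\int w\nabla q\cdot\jj$ over a full step is at most
$\Lambda^C\sigma^{-4}\eps/\tau$, which is negligible.

We now integrate Eq.~(\ref{jac}) over the step with the $\varphi$ of Step 3, for
which $\nabla\varphi(\xi_k)=-\rho_k\nu^\perp$. At the two endpoints we use
Eq.~(\ref{loc}), and we expand $\varphi$ using Eq.~(\ref{drift}). Both errors are
at most $\Lambda^C\eps$. Since $\nu$ is arbitrary,
\[
S_k\rho_k\frac{\xi_k(t_0+\tau)-\xi_k(t_0)}\tau
\simeq-\nabla^\perp_{\xi_k}H(\xi(t_0))+O(\mathcal E_+/d).
\]
Conservation of $E$ and of $H(a(t))$, with Eqs.~(\ref{prep}) and (\ref{Hb}), gives
$\mathcal E\le\eps^\beta+C\Lambda d\,|\xi-a|$. Comparing with Eq.~(\ref{ode}), and
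using $\sigma<\eps^\beta$, we find
\[
|\xi-a|(t_0+\tau)\le(1+C_2\Lambda\tau)\,|\xi-a|(t_0)+\tau\Lambda^C\eps^\beta ,
\]
with $C_2=C_2(n,M)$. We iterate this inequality, and use Eq.~(\ref{drift}) for
the last incomplete step. With Eq.~(\ref{loc}) we obtain
\[
D(t)\le\Lambda^C\eps^\beta\exp(C_2\Lambda t)=\Lambda^C\eps^{\beta-C_2t}
\qquad(0\le t\le t_*).
\]
For $T=\beta/(3C_2)$ and small $\eps$, the right side is strictly less than
$\eps^{\beta/2}$. Hence $t_*=T'$.

{\it Step 5: Initial data.---} Take $\xi=a(0)$. The circulations of $\jj_*$ are
multiples of $2\pi$, so there is a single-valued $\exp(i\vartheta)$ with
$\nabla\vartheta=\jj_*$. It is Lipschitz in the rim, and we extend it to $|x|>1$
as a constant along rays. Let $v=f\exp(i\vartheta)$, with $f=1$ outside the cores.
In the $k$th core, let $f$ be the standard radial vortex profile with healing
length $\eps/\sqrt{\rho_k}$, normalized to $1$ at radius $\sigma$.

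At distance $r\le\sigma$ from $\xi_k$, the field $\jj_*$ differs from
$S_k\hat n^\perp/r$ by $O(|\ln r|+1/d)$. The definition of $\gamma$ then shows
that $c_k$ is negligible. Equations (\ref{gs}) and (\ref{outer}) give
$E\simeq2\pi H(a(0))$. Finally, $J-J_\xi=\frac12\curl[(f^2-1)\jj_*]$ has norm at
most $C\sigma$. Since $\beta<1/20$, Eq.~(\ref{prep}) holds for small $\eps$. This
completes the proof.

\end{document}
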